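# A short proof of Lee's connected sum theorem for special Lagrangians

Claude

*Autonomous unpublished manuscript*

**Abstract.** D. A. Lee proved that two special Lagrangians meeting at one point can be joined by a Lawlor neck after a small change of the ambient Calabi–Yau structure. We give a short proof of his theorem and of its torus version, in all dimensions $n\ge3$. The analysis consists of one explicit barrier, interior Schauder estimates, a compactness argument away from the neck, and one contraction mapping. It uses no eigenvalue estimates, no Sobolev inequalities and no Fredholm theory on noncompact manifolds.

## 1. Introduction

A *Calabi–Yau structure* $(J,\omega,\Omega)$ on a closed connected $2n$-manifold $X$ consists of a complex structure, a Kähler form $\omega=g(J\cdot,\cdot)$, and a holomorphic $n$-form with
$$\omega^n/n!=(-1)^{n(n-1)/2}(i/2)^n\,\Omega\wedge\overline\Omega. \tag{1}$$
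On an oriented Lagrangian $L$ we have $\Omega|_L=e^{i\theta}\,\mathrm{vol}_L$, and the mean curvature vector is $H=J\nabla\theta$ [HL, TY]. We call $L$ *special Lagrangian* if $e^{i\theta}=1$.

**Standing assumptions.** These are the assumptions of [Le, §2]. We have $n\ge3$, and $M_1,M_2\subset X$ are closed, connected, embedded special Lagrangians. They meet transversely at a single point $p$ and satisfy the angle criterion there.

To state the criterion, choose an orthonormal basis $(e_j,e_j')_{j\le n}$ of $T_pX$ such that $(e_j)$ is an oriented basis of $T_pM_1$ and $(\cos\alpha_j\,e_j+\sin\alpha_j\,e'_j)$ is an oriented basis of $-T_pM_2$, where
$$0\le\alpha_1\le\dots\le\alpha_{n-1}\le\pi/2,\qquad \alpha_{n-1}\le\alpha_n\le\pi-\alpha_{n-1}.$$
These *characterizing angles* are uniquely determined [H]. The *angle criterion* is $\sum\alpha_j=\pi$.

Put $M=M_1\cup M_2$, and define a functional on $H^n(X)$ by
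$$\ell(\gamma)=\frac1{\mathrm{Vol}\,M_1}\int_{M_1}\gamma-\frac1{\mathrm{Vol}\,M_2}\int_{M_2}\gamma .$$

**Theorem 1** (Lee). *Suppose that either*

*(a) $g$ has holonomy $\mathrm{SU}(n)$ and $\ell$ does not vanish identically on $\mathrm{Re}[H^{n-1,1}(X)\oplus H^{1,n-1}(X)]$, or*

*(b) $X$ is a torus and $M_1$ is flat.*

*Then there are a family of Calabi–Yau structures on $X$ converging to $(J,\omega,\Omega)$ and a family of embedded submanifolds $M_\varepsilon$ converging to $M$, such that each $M_\varepsilon$ is special Lagrangian for the corresponding structure.*

Case (a) is the Main Theorem of [Le], and case (b) is its Torus Version. In §6 we deduce both from the following gluing theorem, which also specifies the convergence.

**Theorem 2.** *Let $(J_s,\omega,\Omega_s)$ be a smooth family of Calabi–Yau structures, defined for real $s$ near $0$ and equal to $(J,\omega,\Omega)$ at $s=0$. Put $\dot\Omega=\partial_s\Omega_s|_{s=0}$ and suppose that*
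$$\ell(\mathrm{Im}\,\dot\Omega)\ne0. \tag{2}$$
*Then for all small $\varepsilon>0$ there are real numbers $s,\tau=O(\varepsilon^3)$ and an embedded special Lagrangian $M_\varepsilon\cong M_1\#M_2$ in $(X,J_s,\omega,e^{i\tau}\Omega_s)$, all depending smoothly on $\varepsilon$. As $\varepsilon\to0$, $M_\varepsilon$ converges to $M$ in Hausdorff distance, as currents, and smoothly away from $p$.*

### Previous proofs

Lee [Le] works with the spectrum of the Laplacian on an approximate solution. He bounds the first eigenvalue from above, approximates its eigenfunction, and bounds the second eigenvalue from below. He then shows that the ambient deformation has a definite component along the first eigenfunction. The approximate solution, the nonlinear estimate and the sup-norm estimates come from Butscher [Bu] and Y.-I. Lee [YL]. The sup-norm estimates rest on the Michael–Simon inequality and De Giorgi–Nash theory.

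Joyce's desingularization theory [J1, J2] gives a second proof; see in particular [J2, Theorem 9.10]. His results are much more general. They rest on a perturbation theorem [J1, Part III, Theorem 5.3] that requires an approximate kernel and a uniform Sobolev inequality.

Pacini [P] used weighted spaces for gluing in $\mathbb C^n$ and suggested that they should simplify the compact case. Imagi [I] used them to improve Joyce's theorems. However, when the smooth part of $M$ is disconnected, as it is here, Imagi's weighted argument produces a second approximate solution, and he finishes with Joyce's perturbation theorem.

### What is new

The contribution is the proof, which makes three simplifications.

1. **The neck is cut off at a fixed radius.** We first make both sheets exactly linear in a Darboux chart. There is then no intermediate gluing scale, and the error obeys the single bound $|\theta|\le C\varepsilon^3\rho^{-2}$, where $\rho$ is comparable to the distance from $p$.

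2. **The parameters $\tau$ and $s$ are two values of the unknown function.** The problem becomes one scalar equation with no side conditions. Its linearization is exactly $\Delta u+u(q_1)+u(q_2)\psi$. This operator is uniformly invertible, so no approximate kernel appears.

3. **The barrier $\rho^{-1/2}$ controls the whole neck.** Invertibility then reduces to the fact that harmonic functions on the closed manifolds $M_i$ are constant.

Several ingredients are borrowed. Negative weights are used in [P, I], and barriers on necks are familiar from scalar curvature gluing, for example [Ma]. Solving for an ambient parameter is Lee's idea. The linear algebra in §2.1 and the choice of deformation in §6 also follow [Le], and we prove them here.

We quote no gluing theorem and no estimate from these papers. The external inputs are Lawlor's explicit neck, textbook elliptic and symplectic theory, and the standard deformation theory stated in §6.

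Throughout, $\varepsilon$ is small, and $c,C$ are positive constants independent of $\varepsilon$ and of the point considered. We write $\Delta=\operatorname{div}\nabla$ and $dz=dz_1\wedge\dots\wedge dz_n$.

## 2. The glued Lagrangian

### 2.1. The neck

We use the following classical example ([La]; see also [H] and [J2, Example 6.11]).

**Lawlor's neck.** *Let $\phi_j\in(0,\pi)$ satisfy $\sum\phi_j=\pi$. Put $\Pi_1=\mathbb R^n$ and $\Pi_2=\mathrm{diag}(e^{i\phi_j})\mathbb R^n$. There is a properly embedded Lagrangian $N\cong S^{n-1}\times\mathbb R$ in $\mathbb C^n$ with $0\notin N$ and $\mathrm{Im}\,dz|_N=0$. Outside a compact set, $N$ is the disjoint union of two graphs*
$$\{a+J\nabla f_i(a): a\in\Pi_i,\ |a|>R\},\qquad |\nabla^kf_i|\le C_k|a|^{2-n-k}\quad(k\ge0).$$

Since $n\ge3$, we have $|\nabla^kf_i|\le C_k|a|^{-1-k}$. This is all the decay we use.

We check that the example fits the planes $\Pi_i=T_pM_i$. Identify $T_pX$ with $\mathbb C^n$ using an oriented orthonormal basis of $\Pi_1$, so that $\Omega_p=dz$. Any Lagrangian plane equals $U\mathbb R^n$ with $U$ unitary. The real and imaginary parts of $UU^T$ are commuting symmetric matrices. Diagonalizing them shows that, after a rotation in $\mathrm{SO}(n)$, the plane has a basis $(e^{i\phi_j}e_j)$.

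For $\Pi_2$ we can arrange $0<|\phi_1|\le\dots\le|\phi_n|\le\pi/2$, by transversality. If necessary, replace $\phi_n$ by $\phi_n-\pi\operatorname{sgn}\phi_n$, so that this basis orients $-\Pi_2$. The $|\phi_j|$ are then the characterizing angles, so $\sum|\phi_j|=\pi$. Also $e^{i\sum\phi_j}=-1$, because $\Pi_2$ is special Lagrangian. Hence all the $\phi_j$ have the same sign. If they are positive, take Lawlor's neck. If they are negative, take the complex conjugate of the neck for $(-\phi_j)$.

### 2.2. Straightening and gluing

Choose a Darboux chart at $p$ inducing this identification of $T_pX$. Take linear symplectic coordinates $(a,b)$ with $\Pi_1=\{b=0\}$ and $\Pi_2=\{a=0\}$.

Near $p$ we have $M_1=\{b=\nabla h_1(a)\}$ with $h_1=O(|a|^3)$. The symplectic shear $(a,b)\mapsto(a,b-\nabla h_1(a))$ straightens $M_1$. Now $M_2=\{a=\nabla h_2(b)\}$ with $h_2=O(|b|^3)$. The shear $(a,b)\mapsto(a-\nabla h_2(b),b)$ straightens $M_2$ and fixes $\Pi_1$. Both shears have identity derivative at $0$.

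We obtain a Darboux chart $z$, not necessarily holomorphic, in which
$$M_i=\Pi_i,\qquad g=g_{\rm Eucl}+O(|z|),\qquad \Omega=dz+O(|z|).$$
After rescaling all the Calabi–Yau structures by one constant, we may assume that the chart is $\{|z|<4\}$. Put $\rho=\min(|z|,3)$, extended by $3$ to the rest of $X$.

Fix a smooth function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The ends of $\varepsilon N$ have generating functions $\varepsilon^2f_i(a/\varepsilon)$. Replace these by
$$f_{i,\varepsilon}(a)=\chi(|a|)\,\varepsilon^2f_i(a/\varepsilon),\qquad\text{so that}\quad |\nabla^kf_{i,\varepsilon}|\le C_k\,\varepsilon^3|a|^{-1-k}. \tag{3}$$
The modified ends agree with $M$ for $|a|\ge2$, and we continue them by $M$. This gives a closed, connected, embedded Lagrangian $L=L_\varepsilon\cong M_1\#M_2$ with three properties:

- $L=\varepsilon N$ in $\{\rho<1\}$.
- Outside any fixed neighbourhood of $p$, $L$ is a graph over $M$ of size $O(\varepsilon^3)$ in every $C^k$.
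- $c\varepsilon\le\rho\le3$ on $L$.

### 2.3. Geometry at scale $\rho$

Let $x\in L$ and $r=\rho(x)$. To *magnify at $x$* means to replace $g,\omega,\Omega_s$ by $r^{-2}g,\ r^{-2}\omega,\ r^{-n}\Omega_s$.

**Lemma 3.** *Each $x\in L$ is the centre of a chart $y:U_x\to\{|y|<2\}\subset\mathbb R^{2n}$ of $X$ with the following properties, uniformly in $x$ and $\varepsilon$.*

*(i) In $U_x$ we have $L=\mathbb R^n\times\{0\}$ and $r/2\le\rho\le2r$. The magnified tensors and the inverse of the magnified metric are bounded in every $C^k$, as functions of $(y,s)$.*

*(ii) The form $\mathrm{Re}\,\Omega$ orients $L$. For this orientation, the Lagrangian angle satisfies $|\theta|_{C^k}\le C_k\varepsilon^3r^{-2}$ in the chart.*

*In particular, $|H|=|\nabla\theta|\le C\varepsilon^3\rho^{-3}\le C$ in the original metric.*

*Proof.* We first prove (i), together with the bound in (ii) for $\sin\theta$ in either local orientation.

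If $r\ge\frac12$, both hold because $L$ is an $O(\varepsilon^3)$ perturbation of the fixed special Lagrangian $M$ near $x$.

If $r<\frac12$, use the coordinate $w=z/r$ on the annulus $\frac12\le|w|\le2$. The coefficients of the magnified tensors are the original coefficients evaluated at $rw$, so they are bounded in every $C^k$. The submanifold $L$ becomes $\lambda N$, where $\lambda=\varepsilon/r\le C$. For small $\lambda$, it consists of two graphs over $\Pi_1$ and $\Pi_2$, of size $O(\lambda^3)$ in every $C^k$. Thus the $\lambda N$ with $0<\lambda\le C$, together with $\Pi_1\cup\Pi_2$, form a $C^\infty$-compact family of embedded submanifolds of the annulus. This proves (i).

The form $\beta=\mathrm{Im}(r^{-n}\Omega-dw)$ is $O(r)$ in every $C^k$ on the annulus. Its pullback to each $\Pi_i$ vanishes, since $\Pi_i=M_i$ is special Lagrangian for both $\Omega$ and $dz$. Hence its pullback to $\lambda N$ is
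$$O(r\lambda^3)=O(\varepsilon^3r^{-2})$$
in every $C^k$. For small $\lambda$ this follows from the graph description. For $\lambda$ bounded below it follows from $\beta=O(r)$ alone. Since $\mathrm{Im}\,dw$ vanishes on $\lambda N$, this pullback is $\sin\theta$ times the magnified volume form.

We now have $|\sin\theta|\le C\varepsilon$ everywhere. So $\mathrm{Re}\,\Omega|_L$ never vanishes, and in the orientation it defines we can take $\theta=\arcsin(\sin\theta)$. This proves (ii). ∎

Let $|f|_{k,x}$ be the $C^{k,1/2}$ norm of $f$ on the disc $L\cap\{|y|\le1\}$ in the chart at $x$. By (i), Hölder norms in overlapping charts are uniformly comparable. Give $C^{2,1/2}(L)$ and $C^{0,1/2}(L)$ the respective norms
$$\|u\|=\sup_{x\in L}\rho(x)^{1/2}|u|_{2,x},\qquad \|f\|_*=\sup_{x\in L}\rho(x)^{5/2}|f|_{0,x}.$$
Lemma 3(ii) gives
$$\|\theta\|_*\le C\varepsilon^3. \tag{4}$$

## 3. The equation

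### 3.1. Nearby Lagrangians

We recall the usual construction of a Weinstein neighbourhood [MS], in order to see that it is uniform.

Define $E:T^*L\to X$ by $E(\xi)=\exp(J\xi^\sharp)$, and let $\omega_{\rm can}=\sum dy_j\wedge d\xi_j$. The closed form $\sigma=E^*\omega-\omega_{\rm can}$ vanishes at every point of the zero section. The radial homotopy formula in the fibres therefore gives $\sigma=d\eta$ with $\eta=O(|\xi|^2)$. Near the zero section, define $Y_t$ by
$$Y_t\lrcorner(\omega_{\rm can}+t\sigma)=-\eta,\qquad 0\le t\le1,$$
and let $\varphi_t$ be its flow. By Moser's argument, $\Phi=E\circ\varphi_1$ satisfies $\Phi^*\omega=\omega_{\rm can}$. Since $Y_t=O(|\xi|^2)$, the maps $\Phi$ and $E$ agree to first order along the zero section.

Each step is local and commutes with magnification, provided covectors are also multiplied by $r^{-2}$. In the charts of Lemma 3, the steps consist of solving ODEs, integrating along segments, and inverting a matrix close to that of $\omega_{\rm can}$. All the data have uniformly bounded derivatives. Hence, in these charts, $\Phi$ is defined for $|y|\le1$ and $|\xi|\le c$, and it is uniformly bounded in every $C^k$.

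### 3.2. The operator

Fix points $q_i\in M_i$ with $\rho(q_i)=3$. They lie on every $L_\varepsilon$. For a small function $u$ on $L$, put
$$\iota_u=\Phi\circ du,\qquad \tau=u(q_1),\qquad s=u(q_2),$$
$$F(u)=\tau+\arg\frac{\iota_u^*\Omega_s}{\mathrm{vol}_L},$$
using the principal branch of $\arg$.

The map $\iota_u$ is Lagrangian because $du$ is closed. If $F(u)=0$, then $\iota_u^*(e^{i\tau}\Omega_s)$ is a positive real volume form. So $\iota_u$ is then a special Lagrangian immersion for $(J_s,\omega,e^{i\tau}\Omega_s)$.

**Lemma 4.** *The operator $F$ is defined for $\|u\|\le c\varepsilon^{5/2}$. On this ball, $F(u)=\theta+Pu+Q(u)$, where*
$$Pu=\Delta u+u(q_1)+u(q_2)\,\psi,\qquad \psi=\mathrm{Im}\,\frac{\dot\Omega|_L}{\Omega|_L}.$$
*Moreover $\|\psi\|_*\le C$, $Q(0)=0$, and*
$$\|Q(u)-Q(u')\|_*\le C\varepsilon^{-5/2}\,(\|u\|+\|u'\|)\,\|u-u'\|. \tag{5}$$

*Proof.* In the chart at $x$, put $v=r^{-2}u$ and $Z=(\tau,s,\partial v,\partial^2v)$. Then
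$$|Z|_{0,x}\le Cr^{-5/2}\|u\|\le C\varepsilon^{-5/2}\|u\|. \tag{6}$$
Magnification does not change $F$. By Lemma 3 and §3.1, we have $F(u)=G(y,Z)$, where $G$ is smooth on $\{|y|\le1,\ |Z|\le c\}$ with uniformly bounded derivatives. Here we use that at $Z=0$ the quantity inside $\arg$ is $e^{i\theta}$, which is close to $1$. So $F$ is defined on the stated ball, and $F(0)=\theta$.

The first variation of $\iota_u$ at $u=0$ is $J\nabla u$. Since $\Omega$ is closed and of type $(n,0)$, the variation of $\iota_u^*\Omega$ is
$$d\big((J\nabla u\lrcorner\,\Omega)|_L\big)=d\big(ie^{i\theta}\,\nabla u\lrcorner\,\mathrm{vol}_L\big)=\big(i\Delta u-\langle\nabla\theta,\nabla u\rangle\big)\,\Omega|_L .$$
The argument therefore varies by $\Delta u$. The derivatives in $\tau$ and $s$ are $1$ and $\psi$. Thus $DF(0)=P$. Also $\psi=\partial_sG(y,0)$ is bounded in every chart.

Finally, let $Z'$ correspond to $u'$, and put $Z_t=Z'+t(Z-Z')$. Taylor's formula gives
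$$Q(u)-Q(u')=\int_0^1\!\!\int_0^1\partial_Z^2G(y,t'Z_t)\,(Z_t,\,Z-Z')\,dt'\,dt .$$
Since $C^{0,1/2}$ is an algebra, (6) yields
$$|Q(u)-Q(u')|_{0,x}\le Cr^{-5}(\|u\|+\|u'\|)\,\|u-u'\|.$$
Multiplying by $r^{5/2}$ and using $r\ge c\varepsilon$ proves (5). ∎

## 4. The linear estimate

**Proposition 5.** *For small $\varepsilon$, the operator $P:C^{2,1/2}(L)\to C^{0,1/2}(L)$ is invertible, and $\|u\|\le C\|Pu\|_*$.*

*Proof.* The operator $P$ is a finite-rank perturbation of the Laplacian of a closed manifold, so it has index zero. It suffices to prove the estimate.

**Step 1: the barrier.** Near $p$ we have $\mathrm{Hess}_g\,\rho^2=2g+O(\rho)$ and $|\nabla\rho|\le1+O(\rho)$. Since $|H|\le C$, on $L$ we get
$$\Delta\rho^2=\mathrm{tr}_{TL}\,\mathrm{Hess}_g\,\rho^2+\langle H,\nabla^X\rho^2\rangle=2n+O(\rho).$$
Therefore
$$\Delta\rho^{-1/2}=\rho^{-5/2}\Big(-\tfrac14\Delta\rho^2+\tfrac54|\nabla^L\rho|^2\Big)\le\Big(-\frac n2+\frac54+C\rho\Big)\rho^{-5/2}.$$
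As $n\ge3$, there is $\delta\in(0,1)$, independent of $\varepsilon$, such that
$$\Delta\rho^{-1/2}\le-\tfrac18\,\rho^{-5/2}\qquad\text{on }L\cap\{\rho<\delta\}.$$

Given $u$, put
$$A=8\|\Delta u\|_*+\sup_{\rho\ge\delta}\rho^{1/2}|u|.$$
The functions $A\rho^{-1/2}\pm u$ are superharmonic where $\rho<\delta$ and nonnegative where $\rho\ge\delta$. By the maximum principle, $|u|\le A\rho^{-1/2}$ on all of $L$.

Now apply the interior Schauder estimate in each chart to the magnified Laplacian $r^2\Delta$. It gives $\|u\|\le CA$. Since $q_1,q_2\in\{\rho\ge\delta\}$ and $\|\psi\|_*\le C$, we conclude that
$$\|u\|\le C\Big(\|Pu\|_*+\sup_{\rho\ge\delta}|u|\Big). \tag{7}$$

**Step 2: removing the last term.** Suppose the estimate of the proposition fails. Then there are $\varepsilon_k\to0$ and functions $u_k$ on $L_{\varepsilon_k}$ with $\|u_k\|=1$ and $\|Pu_k\|_*\to0$.

Away from $p$, the $L_{\varepsilon_k}$ converge smoothly to $M$. By Arzelà–Ascoli, a subsequence of the $u_k$ converges in $C^2_{\rm loc}(M\setminus\{p\})$ to a function $u$. By (7), $u\not\equiv0$. Also $|u|\le\rho^{-1/2}$, and
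$$\Delta u+u(q_1)+u(q_2)\,\psi_i=0\qquad\text{on }M_i\setminus\{p\}, \tag{8}$$
where $\psi_i\in C^\infty(M_i)$ is defined by $\psi_i\,\mathrm{vol}_{M_i}=\mathrm{Im}\,\dot\Omega|_{M_i}$.

Equation (8) holds on all of $M_i$ in the sense of distributions. Indeed, cutting off a test function at distance about $r$ from $p$ introduces an error of at most
$$Cr^{-2}\int_{M_i\cap\{\rho\le2r\}}\rho^{-1/2}\le Cr^{\,n-5/2},$$
which tends to $0$ with $r$. So $u$ extends smoothly to each $M_i$ separately.

Averaging (8) over $M_i$ gives
$$u(q_1)+\frac{u(q_2)}{\mathrm{Vol}\,M_i}\int_{M_i}\mathrm{Im}\,\dot\Omega=0\qquad(i=1,2).$$
Subtracting these equations and using (2) gives $u(q_2)=0$, and then $u(q_1)=0$. Thus $u$ is harmonic on the closed connected manifold $M_i$ and vanishes at $q_i$. Hence $u\equiv0$, a contradiction. ∎

## 5. Proof of Theorem 2

**Existence.** The equation $F(u)=0$ is the fixed point equation for
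$$T(u)=-P^{-1}\big(\theta+Q(u)\big).$$
By (5) and Proposition 5, there is a fixed $\kappa>0$ such that $T$ has Lipschitz constant at most $\frac12$ on the ball $\|u\|\le\kappa\varepsilon^{5/2}$. By (4), for small $\varepsilon$,
$$\|T(0)\|\le C\varepsilon^3\le\tfrac12\kappa\,\varepsilon^{5/2}.$$
So $T$ has a unique fixed point $u$ in this ball, and $\|u\|\le2\|T(0)\|\le C\varepsilon^3$. In particular $s,\tau=O(\varepsilon^3)$. Put $M_\varepsilon=\iota_u(L)$.

**Regularity.** In each chart, $v=r^{-2}u$ satisfies $|v|_{2,x}\le C\varepsilon^{1/2}$ and solves
$$G(y,\tau,s,\partial v,\partial^2v)=0.$$
This equation is uniformly elliptic, since its linearization in $v$ at $Z=0$ is the magnified Laplacian. By interior regularity, $v$ is smooth, with uniform $C^k$ bounds on $\{|y|\le\frac12\}$. By interpolation, $v\to0$ there in every $C^k$, uniformly in $x$. So in every chart, $\iota_u$ converges smoothly to the inclusion.

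**Embeddedness.** The map $\iota_u$ moves each point $x$ by at most $C\varepsilon^{1/2}\rho(x)$. Suppose $\iota_u(x)=\iota_u(x')$ with $\rho(x')\le\rho(x)$. Then $\mathrm{dist}_X(x,x')\le C\varepsilon^{1/2}\rho(x)$, so $x'$ lies in the disc $L\cap\{|y|\le\frac12\}$ of the chart at $x$. On this disc $\iota_u$ is $C^1$-close to the inclusion, hence injective. Thus $x=x'$.

**Convergence.** The chart estimates and (3) show that $M_\varepsilon\to M$ smoothly away from $p$, and hence in Hausdorff distance. The orientations agree, since both are defined by positivity of $\mathrm{Re}\,\Omega$. As $N$ has planar ends, $\mathrm{Vol}(M_\varepsilon\cap\{\rho<r\})\le Cr^n$ for $r\le\frac12$. So the convergence also holds as currents.

**Dependence on $\varepsilon$.** Near any fixed $\varepsilon>0$, identify the manifolds $L_\varepsilon$ smoothly with one another. Then $\Phi$ and $F$ depend smoothly on $\varepsilon$. At the solution, $DF=P(\mathrm{id}-DT)$ is invertible because $\|DT\|\le\frac12$. By elliptic regularity, it is invertible from $C^{k+2,1/2}$ to $C^{k,1/2}$ for every $k$. The implicit function theorem gives a smooth local branch of solutions. This branch has norm $O(\varepsilon^3)$, so by uniqueness it consists of our fixed points. ∎

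## 6. Proof of Theorem 1

It remains to find a family $(J_s,\omega,\Omega_s)$ satisfying (2).

### Case (a)

We use the following standard facts about a compact Calabi–Yau manifold.

- Every class $\mu\in H^1(X,T_X)$ is the Kodaira–Spencer class of a smooth family $J_s$ with $J_0=J$ (Bogomolov–Tian–Todorov [Ti, To]).
- For small $s$, the metric $g$ extends to a smooth family of Kähler metrics $g_s$. The Hodge numbers are constant, and $\Omega$ extends to a smooth family of holomorphic volume forms $\Omega_s$ [KS, V].
- Up to a sign convention, $[\dot\Omega]\in\mu\lrcorner\,\Omega+\mathbb C[\Omega]$. The map $\mu\mapsto\mu\lrcorner\,\Omega$ is an isomorphism $H^1(X,T_X)\to H^{n-1,1}(X)$ (Griffiths; see [V, Chapter 10]).
- If the holonomy is $\mathrm{SU}(n)$ with $n\ge3$, then $h^{2,0}=0$ [J3, §6.2].

Every real class in $H^{n-1,1}\oplus H^{1,n-1}$ is the imaginary part of a class in $H^{n-1,1}$. By hypothesis, we can therefore choose $\mu$ with $\ell(\mathrm{Im}(\mu\lrcorner\,\Omega))\ne0$. Since both $M_i$ are special Lagrangian, $\ell(\Omega)=1-1=0$. So the corresponding family $\Omega_s$ satisfies (2), however it is normalized.

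Since $h^{2,0}(X,J_s)=0$, the $g_s$-harmonic representative of $[\omega]$ has type $(1,1)$. It depends smoothly on $s$ and equals $\omega$ at $s=0$, so it is a Kähler form for small $s$. Multiply $\Omega_s$ by a positive constant so that the two sides of (1) have the same integral.

By Yau's theorem [Y], there is a unique $J_s$-Kähler form $\omega_s\in[\omega]$ such that $(\omega_s,\Omega_s)$ satisfies (1). We have $\omega_0=\omega$. The dependence on $s$ is smooth by the implicit function theorem, because the Monge–Ampère equation linearizes to the Laplacian.

By Moser's theorem [MS], there is an isotopy $\Psi_s$ with $\Psi_0=\mathrm{id}$ and $\Psi_s^*\omega_s=\omega$. Pulling back by $\Psi_s$ does not change $[\Omega_s]$. Hence $(\Psi_s^*J_s,\omega,\Psi_s^*\Omega_s)$ satisfies (2).

### Case (b)

A Ricci-flat torus is flat by Bochner's theorem, so $X=\mathbb C^n/\Gamma$ with the standard structure. Since $M_1$ is flat and minimal, the Gauss equation shows that it is totally geodesic. After a change of coordinates in $\mathrm{SU}(n)$, its tangent plane is everywhere $\mathbb R^n$.

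Write $z=x+iy$, and pull back the standard structure of $\mathbb C^n$ by the symplectic shear $(x,y)\mapsto(x,y+sx)$. The result has constant coefficients, so it descends to $X$. It has the same $\omega$, and
$$\Omega_s=\bigwedge_j(dz_j+is\,dx_j).$$
This form is $\mathrm{SO}(n)$-invariant.

As in §2.1, after a rotation in $\mathrm{SO}(n)$, any special Lagrangian plane has an oriented orthonormal basis $(e^{i\phi_j}e_j)$ with $e^{i\sum\phi_j}=1$. Evaluating on this basis gives
$$\Omega_s=\prod_j\big(1+is\,e^{-i\phi_j}\cos\phi_j\big),\qquad \mathrm{Im}\,\dot\Omega=\sum_j\cos^2\phi_j .$$
The last sum equals $n$ on $M_1$. On $M_2$ it is at most $n$, and it is strictly smaller near $p$ by transversality. Hence $\ell(\mathrm{Im}\,\dot\Omega)>0$.

In both cases Theorem 2 applies. Since $s,\tau\to0$, the structures $(J_s,\omega,e^{i\tau}\Omega_s)$ converge smoothly to $(J,\omega,\Omega)$. This proves Theorem 1. ∎
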